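\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\D}{{\cal D}}
\begin{document}

\title{An optimal non-perturbative bound on the bottom-quark loop
in pseudoscalar WIMP scattering off nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been suggested that the mixing of a light CP-odd Higgs boson
with $\eta_b$ resonances could compete with $Z$ exchange in
spin-dependent neutralino scattering, if non-perturbative gluon
fields enhance the $\eta_b$-nucleon coupling. That coupling is a
matrix element of the $b$-quark pseudoscalar density, which we bound
without expanding in the field strength or in the inverse quark mass.
For every smooth localized gluon field and every quark mass, the
integral of the absolute value of this density is at most the
Yang-Mills action in instanton units. The constant, one, is optimal.
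The proof rests on an exact monotonicity formula in the mass. We also
bound the deviation from the axial anomaly. For instantons of any size
it is below $1.5\times10^{-4}$ per instanton at a momentum transfer of
100 MeV. The instanton-induced coupling is thus the anomaly-induced
one, which is about 200 times too small for the proposed mechanism.
\end{abstract}
\maketitle

\section{Introduction}

Direct searches for dark matter constrain the spin-independent
scattering of a weakly interacting massive particle (WIMP) very
tightly \cite{LZ}. Pseudoscalar mediators are far less constrained,
since their tree-level amplitude is spin dependent and vanishes with
the momentum transfer $q$. The Next-to-Minimal Supersymmetric Standard
Model (NMSSM) offers such a mediator, a light CP-odd Higgs boson $A_1$
coupled mainly to down-type fermions.

Panotopoulos and Sanchis-Lozano \cite{PS} observed that an $A_1$ near
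10 GeV mixes with the $\eta_b$ resonances. They found that the mixed
states would rival $Z$ exchange in neutralino-nucleon scattering if
\begin{equation}\label{need}
g_{\eta_bNN}/g_{ZNN}\gtrsim10^3
\end{equation}
at $q\simeq100$ MeV. They proposed instantons as the source of such a
coupling and left the extrapolation to small $q$ open. A later study
\cite{SKP} tentatively found a large enhancement.

The standard treatment of pseudoscalar exchange replaces a heavy-quark
loop by the axial anomaly \cite{SVZ,BBGZ}, and recent work has
concentrated on the loop-induced spin-independent signal
\cite{AFH,Bell}. Franz, Polyakov and Goeke \cite{FPG} computed the
first correction to the anomaly, of order $1/m^2$ in the quark mass.
These results are asymptotic. They assume a gluon field that is weak
and slowly varying on the scale $m$, and so say nothing about
instantons of size $\rho\lesssim1/m$ or other hard configurations.
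Beyond this expansion, the mass dependence of four-dimensional quark
loops has been obtained mostly in special backgrounds, such as a single
instanton \cite{DHLM} or symmetric Abelian fields \cite{Fry4}.

In this work we remove the restriction on the field. The topological
charge density obeys the well-known bound by the action \cite{BPST}.
We prove that the massive quark loop obeys the same integrated bound,
with the same constant, for all fields and all masses. We then bound
the difference between the two densities and apply the result to
Eq.~(\ref{need}).

\section{A light CP-odd Higgs boson and its $\eta_b$ component}

Let us first identify the quantity to be bounded. The Higgs boson
couples to bottom quarks through $(X_d/v)A_1J$, where
$J=m_b\bar b\,i\gamma_5b$, $v=246$ GeV and $X_d$ is the reduced
coupling. The off-diagonal element of the $A_1$-$\eta_b$ mass matrix
is \cite{DH}
\begin{equation}
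\delta m^2=\frac{X_d}{v}\,|\langle0|J|\eta_b\rangle|
=\frac{X_df_{\eta_b}m_{\eta_b}^2}{2v}\;.
\end{equation}
In the two-state model of Ref.~\cite{PS}, with mixing angle $\alpha$,
the two exchanges add up to
$g_{A_1\chi\chi}\,g_{\eta_bNN}$ times
\begin{align}
&\frac{\sin2\alpha}{2}
\left|\frac1{m_{A_1}^2+q^2}-\frac1{m_{\eta_b}^2+q^2}\right|\nonumber\\
&\qquad=\frac{\delta m^2}{(m_{A_1}^2+q^2)(m_{\eta_b}^2+q^2)}\;,
\label{two}
\end{align}
because $|m_{A_1}^2-m_{\eta_b}^2|\sin2\alpha=2\delta m^2$. A large
mixing angle therefore brings no gain.

At lowest order in the Higgs couplings, and to all orders in QCD, the
same amplitude is $g_{A_1\chi\chi}(X_d/v)G_b/(m_{A_1}^2+q^2)$, where
\begin{equation}
\langle N'|J|N\rangle=G_b(q)\,\bar u'i\gamma_5u\;.
\end{equation}
The form factor $G_b$ already contains every $\eta_b(nS)$ state and the
continuum. Comparison with Eq.~(\ref{two}) gives, for
$q\ll m_{\eta_b}$,
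\begin{equation}\label{geff}
g_{\eta_bNN}=2|G_b|/f_{\eta_b}\;.
\end{equation}

If $J$ is replaced by the anomaly $(\alpha_s/8\pi)G\tilde G$, then
$G_b$ becomes a form factor $G_{\rm an}$ familiar from axion physics.
One has $|G_{\rm an}(0)|=|c_N|m_N$, with $c_p=-0.47(3)$ and
$c_n=-0.02(3)$ \cite{axion}. Take $f_{\eta_b}=0.72$ GeV \cite{HPQCD}
and $g_{ZNN}\simeq g_Am_Z/2v\simeq0.24$. For the proton,
\begin{equation}\label{have}
g_{\eta_bNN}\simeq1.2\;,\qquad g_{\eta_bNN}/g_{ZNN}\simeq5\;.
\end{equation}
The pion pole \cite{BBGZ} changes $G_{\rm an}$ by less than 0.1 GeV at
$q=100$ MeV. Hence Eq.~(\ref{need}) requires the $b$-quark loop to
exceed the anomaly by a factor of about 200.

\section{The quark loop in an arbitrary gluon field}

We work in Euclidean space with Hermitian $\gamma$ matrices. Let
$\Pi_\mu=-i\partial_\mu-A_\mu$, so that
$[\Pi_\mu,\Pi_\nu]=iF_{\mu\nu}$. We assume only that the field is
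smooth and that $F$ and its covariant derivatives are
${\cal O}(|x|^{-4})$. This covers all multi-instantons and all smooth
superpositions of instantons and anti-instantons, however strongly they
overlap. No field equation is imposed.

With $\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$, define
\begin{gather}
\D=\gamma_\mu\Pi_\mu\;,\qquad
V=\D^2-\Pi^2=\tfrac i2\gamma_{\mu\nu}F_{\mu\nu}\;,\\
R=(\D^2+m^2)^{-1}\;,\qquad R_0=(\Pi^2+m^2)^{-1}\;.
\end{gather}
For an operator $X$ commuting with $\gamma_5$ we write
$X_\pm=\frac12(1\pm\gamma_5)X$. The symbol $\tr_\gamma$ is the spin
trace, $\tr$ is the trace over all matrix indices that an operator
carries, and $\Tr$ includes space-time. The norm $\|\cdot\|$ is the
Hilbert-Schmidt norm, and a prime means $\partial/\partial m^2$.

The chiral parts of the action are
\begin{equation}
S_\pm=\frac1{32\pi^2}\int d^4x\;\tr V_\pm^2\;.
\end{equation}
Their sum $S=\int\tr F_{\mu\nu}F_{\mu\nu}/16\pi^2$ equals 1 for one
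instanton. The topological density is
$\omega=\tr(\gamma_5V^2)/32\pi^2$, and $\int\omega=S_+-S_-$. Up to a
conventional phase, the value of $J$ in the background is
\begin{equation}
P(x)=m^2\,\tr\,(\gamma_5R)(x,x)\;.
\end{equation}
The anomaly is the statement that $P\to\omega$ as $m\to\infty$.

Our main result is the following. {\em For every such field and every
$m>0$, one has $P=p_+-p_-$ with}
\begin{equation}\label{main1}
p_\pm(x)\ge0\;,\qquad\int d^4x\;p_\pm\le S_\pm\;.
\end{equation}
{\em In particular, the Fourier transform obeys, for all $q$,}
\begin{equation}\label{main2}
|\tilde P(q)|\le\int d^4x\;|P|\le S\;.
\end{equation}
{\em Every self-dual or anti-self-dual field has $\int|P|=S$, so the
constant is optimal.}

The second result controls the distance from the anomaly.
{\em With $S_<=\min(S_+,S_-)$,}
\begin{equation}\label{main3}
|\tilde P(q)-\tilde\omega(q)|\le
\frac{q^2}{m^2}\Bigl(\frac S4+S_<\Bigr)
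+\frac{13}{2}\,\frac{|q|}{m}\sqrt{S\,S_<}\;.
\end{equation}
The term linear in $q$ is present only to the extent that the field
fails to be (anti-)self-dual. The rest of this section proves these
statements.

\subsection{Positivity}

Put $\Delta=R-R_0$ and $W=R_0VR_0$. Iterating the resolvent identity,
as was done for two-dimensional QED in Ref.~\cite{Fry2}, gives
$\Delta=-W+M$ with
\begin{equation}\label{M}
M=R_0VRVR_0=\Delta(\D^2+m^2)\Delta\ge0\;.
\end{equation}
Since $\tr_\gamma V_\pm=0$,
\begin{equation}\label{K}
\tr_\gamma R_\pm=2R_0+K_\pm\;,\qquad K_\pm=\tr_\gamma M_\pm\ge0\;.
\end{equation}
Thus $P=p_+-p_-$ with $p_\pm=m^2\tr K_\pm(x,x)\ge0$. We write
$K=K_++K_-$ and
\begin{equation}
Y_\pm=\int d^4x\;p_\pm\;,\qquad Y=Y_++Y_-=m^2\,\Tr M\;.
\end{equation}

The diamagnetic inequality \cite{HSU} states that the kernel of
$e^{-s\Pi^2}$ is bounded in matrix norm by the free kernel. The same
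then holds for every power of $R_0$. Together with
$2|V(x)||V(y)|\le|V(x)|^2+|V(y)|^2$, this gives
\begin{equation}\label{dia}
\Tr(VR_0VR_0^2)\le\frac S{m^2}\;,\qquad
\|W_\pm\|^2\le\frac{S_\pm}{3m^4}\;.
\end{equation}
Here we used that $\int d^4p\,(2\pi)^{-4}(p^2+m^2)^{-n}$ equals
$1/32\pi^2m^2$ for $n=3$ and $1/96\pi^2m^4$ for $n=4$.

Let $\kappa$ be the operator norm of $V$. For $m^2>\kappa$ we have
$R\le m^2R_0/(m^2-\kappa)$, and hence
\begin{equation}\label{large}
Y\le\frac{m^2}{m^2-\kappa}\,S\;.
\end{equation}
For smaller $m$, $R$ is still bounded by a multiple of $R_0$. So $M$
has finite trace for all $m>0$, and by Eq.~(\ref{M})
\begin{equation}\label{TrM}
\Tr M_\pm=\|\D\Delta_\pm\|^2+m^2\|\Delta_\pm\|^2\;.
\end{equation}
Equation (\ref{large}) is useless for hard fields. We shall extend the
bound to them by proving that $Y$ increases with $m$.

\subsection{Monotonicity in the quark mass}

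The Hermitian operator $\D R$ anticommutes with $\gamma_5$, so it can
be written as
\begin{equation}
\D R=\gamma_\mu(T_\mu+U_\mu)+i\gamma_\mu\gamma_5B_\mu\;,
\end{equation}
where $U_\mu$ and $B_\mu$ are Hermitian and carry no spin indices. We
have introduced
\begin{equation}
T_\mu=\tfrac12\{\Pi_\mu,R_0\}\;,\qquad
C_\mu=[\Pi_\mu,R_0]=-C_\mu^\dagger\;.
\end{equation}
Below, $U^2$, $\|U\|^2$, $[C,U]$ and the like include the sum over
$\mu$. We claim the exact formula
\begin{equation}\label{mono}
Y'=8\,\|U\|^2+2m^2\,\Tr(K_+K_-)\;.
\end{equation}
Both terms are non-negative, the second because $K_\pm\ge0$.

We begin with the left-hand side. From
$\D\Delta=\gamma_\mu(U_\mu-\frac12C_\mu)+i\gamma_\mu\gamma_5B_\mu$,
\begin{equation}\label{norm}
\|\D\Delta\|^2=4\|U\|^2+4\|B\|^2+\|C\|^2\;,
\end{equation}
so these three norms are finite. Equation (\ref{M}) gives
$M'=-\{R_0,M\}-\Delta^2$. Using Eq.~(\ref{TrM}),
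\begin{equation}\label{Yp}
Y'=4\|U\|^2+4\|B\|^2+\|C\|^2-2m^2\Tr(R_0K)\;.
\end{equation}

The negative term is removed by a sum rule. It comes from commutators
with the position operator, a device known from eigenvalue
inequalities \cite{HS}. Let $\delta_\mu X=-i[x_\mu,X]$. Then
$\delta_\mu\Pi_\nu=\delta_{\mu\nu}$ and
$\delta_\mu R_0=-2R_0\Pi_\mu R_0$. Applying $\delta_\mu$ to
$(\D+im)^{-1}=\D R-imR$ and keeping the part odd in $\gamma$ matrices,
\begin{equation}
\delta_\mu(\D R)=-\D R\,\gamma_\mu\,\D R+m^2R\,\gamma_\mu R\;.
\end{equation}
Now take $\frac14\tr_\gamma\gamma_\mu$ of both sides. The map
$X\mapsto\gamma_\mu X\gamma_\mu$ multiplies $1$, $\gamma_\nu$,
$\gamma_{\nu\lambda}$, $\gamma_\nu\gamma_5$ and $\gamma_5$ by $4$,
$-2$, $0$, $2$ and $-4$, respectively. The spin-tensor part of $R$
therefore drops out, and with Eq.~(\ref{K}) we find
\begin{align}
\delta_\mu(T_\mu+U_\mu)={}&2(T+U)^2-2B^2\nonumber\\
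&+\frac{m^2}2\{2R_0+K_+,\,2R_0+K_-\}\;.\label{fierz}
\end{align}

Next we eliminate $T$. Let $E=[\Pi_\mu,[\Pi_\mu,R_0^2]]$. The
definitions give
\begin{align}
&\Pi_\mu R_0^2\Pi_\mu=\Pi^2R_0^2-\tfrac12E\;,\nonumber\\
&\Pi_\mu R_0\Pi_\mu R_0+R_0\Pi_\mu R_0\Pi_\mu
=2\Pi^2R_0^2-\tfrac12E-C^\dagger C\;.\nonumber
\end{align}
With $\Pi^2R_0=1-m^2R_0$, it follows that
\begin{align}
\delta_\mu T_\mu&=2R_0+2m^2R_0^2+C^\dagger C+\tfrac12E\;,\label{dT}\\
2T^2&=2R_0-2m^2R_0^2-\tfrac12C^\dagger C-\tfrac12E\;.\label{T2}
\end{align}
The spin trace of $\D(\D R)=1-m^2R$ and its adjoint give
\begin{equation}
\Pi_\mu U_\mu=U_\mu\Pi_\mu=\tfrac14\bigl([\Pi,C]-m^2K\bigr)\;.
\end{equation}
We also have
$T_\mu=R_0\Pi_\mu+\frac12C_\mu=\Pi_\mu R_0-\frac12C_\mu$ and
$E=\{R_0,[\Pi,C]\}-2C^\dagger C$. Hence
\begin{equation}\label{TU}
2\{T,U\}=\tfrac12E+C^\dagger C-\frac{m^2}2\{R_0,K\}+[C,U]\;.
\end{equation}
When Eqs.~(\ref{dT}), (\ref{T2}) and (\ref{TU}) are inserted in
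Eq.~(\ref{fierz}), the terms $R_0$ and $R_0^2$ cancel. What remains is
\begin{align}
\delta_\mu U_\mu+\tfrac12E={}&2U^2-2B^2-\tfrac12C^\dagger C+[C,U]
\nonumber\\
&+\frac{m^2}2\bigl(\{R_0,K\}+\{K_+,K_-\}\bigr)\;.\label{op}
\end{align}

So far no trace over space-time has been taken in this identity. Every
term on the right has a finite trace, and $\Tr[C,U]=0$. We must check
that the left-hand side has no surface term at large momentum or at
large distance.

For a smooth field all our operators are pseudodifferential. An
operator of order below $-4$ has a continuous kernel, and one of order
$-4$ has at most a logarithmic singularity. In either case the kernel
$-i(x-y)_\mu X(x,y)$ of $\delta_\mu X$ vanishes at $x=y$. This applies
to $U$, because $\Delta=-W+M$ gives
\begin{equation}\label{U}
U_\mu=\tfrac i2[\Pi_\nu,R_0F_{\mu\nu}R_0]
+\tfrac18\tr_\gamma\bigl(\gamma_\mu\{\D,M\}\bigr)\;,
\end{equation}
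and these terms have orders $-4$ and $-5$.

As for $E$, we use
$\tr[\Pi_\mu,X](x,x)=-i\partial_\mu\tr X(x,x)$. The diagonal of $E$ is
then, up to a phase, the divergence of $\tr\{R_0,C_\mu\}(x,x)$, where
$C_\mu=-iR_0\{F_{\mu\nu},\Pi_\nu\}R_0$. The operator $\{R_0,C_\mu\}$
has order $-5$ and contains an explicit factor $F$ between
exponentially decaying kernels. Its diagonal is thus
${\cal O}(|x|^{-4})$ and has no flux at infinity.

Twice the trace of Eq.~(\ref{op}) is therefore the sum rule
\begin{align}
4\|B\|^2+\|C\|^2={}&4\|U\|^2+2m^2\Tr(R_0K)\nonumber\\
&+2m^2\Tr(K_+K_-)\;.
\end{align}
Substituting it in Eq.~(\ref{Yp}) proves Eq.~(\ref{mono}).

Since $Y$ is non-decreasing, Eq.~(\ref{large}) with $m\to\infty$ gives
$Y\le S$ for every $m$. The index theorem in the form of
Ref.~\cite{BCL} states that $\int P$ is independent of $m$ and equal to
$\int\omega$, that is, $Y_+-Y_-=S_+-S_-$. Adding and subtracting, we
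obtain $Y_\pm\le S_\pm$. This proves Eqs.~(\ref{main1}) and
(\ref{main2}). If $V_-=0$, then $p_-=0$ and $\int|P|=\int\omega=S$, and
likewise if $V_+=0$.

Equation (\ref{mono}) can be checked in two limits. At second order in
a slowly varying field, Eq.~(\ref{U}) gives
$8\|U\|^2=\int\tr(D_\nu F_{\mu\nu})^2/48\pi^2m^4$, which matches the
expansion of the one-loop integral for $Y'$. For a constant Abelian
field with $F_{12}=a$ and $F_{34}=b$, the proper-time formula for $Y$
per unit volume is
\[
\frac{ab\,m^2}{4\pi^2}\int_0^\infty\!ds\,e^{-m^2s}\,
\frac{\cosh as\cosh bs-1}{\sinh as\sinh bs}\;.
\]
At fourth order this gives $Y'=(a^2-b^2)^2/24\pi^2m^6$. The two terms
of Eq.~(\ref{mono}) supply the coefficients $\frac1{60}$ and
$\frac1{40}$, whose sum is $\frac1{24}$.

\subsection{Distance from the anomaly}

We need one bound for a spinless quark. Let
\begin{equation}
\varphi(x)=\int_0^\infty\!ds\,e^{-m^2s}\,
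\tr\Bigl[\frac1{(4\pi s)^2}-e^{-s\Pi^2}(x,x)\Bigr]\;,
\end{equation}
with the trace over colour. The diamagnetic inequality gives
$\varphi\ge0$. The function $\varphi$ is quadratic in $F$ at large
$|x|$, so $\Phi=\int\varphi$ is finite, and the heat-kernel expansion
gives $\Phi\simeq S/12m^2$ at large $m$.

Differentiate Eq.~(\ref{dT}) twice in $m^2$, so that all kernels are
continuous. Subtract the same equation for $A=0$ and integrate the
diagonal. As before, the terms in $\delta_\mu T_\mu$ and $E$ drop out,
leaving $(2m^2\Phi'-2\Phi+\|C\|^2)''=0$. The bracket tends to zero at
large $m$, so it vanishes identically. By Eqs.~(\ref{TrM}) and
(\ref{norm}) and the result just proved,
\begin{equation}\label{C}
\|C\|^2\le\Tr M\le S/m^2\;.
\end{equation}
Thus $-(\Phi/m^2)'=\|C\|^2/2m^4\le S/2m^6$, and
\begin{equation}\label{Phi}
\Phi\le S/4m^2\;.
\end{equation}

Now choose the orientation so that $S_-=S_<$, and set $X=R_-^2$. Since
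$\D$ commutes with $R$ and reverses chirality,
\begin{equation}
(m^2\gamma_5R)'=\gamma_5\D^2R^2=-\tfrac12[\D,[\D,X]]\;.
\end{equation}
It follows that $P'=\partial_\mu j_\mu$, with
\begin{align}
j_\mu&=\tfrac i2\,\tr\bigl(\gamma_\mu[\D,X]\bigr)(x,x)\label{j1}\\
&=\tfrac i2\,\tr\bigl([\Pi_\mu,X]+\gamma_{\mu\nu}\{\Pi_\nu,X\}\bigr)(x,x)\;.
\label{j2}
\end{align}
We split
\begin{equation}
X=(R_0^2)_-+\Delta_-^2+\{R_0,M_-\}-\{R_0,W_-\}
\end{equation}
and treat the four contributions to $\tilde P'$ in turn.

{\it i)} The first term gives $j_\mu=\partial_\mu\varphi'$, and so
contributes $-q^2\tilde\varphi'$.

{\it ii)} By Eqs.~(\ref{j1}) and (\ref{TrM}), the second contributes at
most
\[
|q|\,\|\D\Delta_-\|\,\|\Delta_-\|\le\frac{|q|}{2m}\Tr M_-
\le\frac{|q|S_-}{2m^3}\;.
\]

{\it iii)} For the third we use Eq.~(\ref{j2}). The commutator
contributes at most $q^2\Tr M_-/m^2\le q^2S_-/m^4$. The anticommutator
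contributes $|\Tr(L\{R_0,M_-\})|$, where
$L=e^{iq\cdot x}q_\mu\gamma_{\mu\nu}\Pi_\nu$. Only the three components
of $\Pi$ orthogonal to $q$ enter $L$, and they commute with
$e^{iq\cdot x}$. The operator norm of $(\Pi^2)^{1/2}R_0$ is at most
$1/2m$, so those of $LR_0$ and $R_0L$ are at most $\sqrt3|q|/2m$. This
part is therefore bounded by $\sqrt3|q|S_-/m^3$.

{\it iv)} The fourth term is traceless in spin, so only the
anticommutator in Eq.~(\ref{j2}) survives. From
$\delta_\nu W=-2(R_0\Pi_\nu W+W\Pi_\nu R_0)$ we get
\[
\{\Pi_\nu,\{R_0,W\}\}=-\delta_\nu W+[\Pi_\nu,[W,R_0]]+2[C_\nu,W]\;.
\]
The first term vanishes on the diagonal. The second adds to $j_\mu$ the
divergence of an antisymmetric tensor, which drops out of
$\partial_\mu j_\mu$. On spinors of one chirality,
$\|q_\mu\gamma_{\mu\nu}C_\nu\|\le\sqrt2|q|\,\|C\|$. By
Eqs.~(\ref{dia}) and (\ref{C}), the last term contributes at most
\[
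2\sqrt2\,|q|\,\|C\|\,\|W_-\|\le
2\sqrt{\tfrac23}\,\frac{|q|}{m^3}\sqrt{SS_-}\;.
\]

Finally we integrate from $m^2$ to infinity, where
$\tilde P\to\tilde\omega$ and $\tilde\varphi\to0$. The result is
\begin{align}
|\tilde P-\tilde\omega+q^2\tilde\varphi|\le{}&
\frac{q^2}{m^2}S_-+\frac{|q|}m\,(1+2\sqrt3)S_-\nonumber\\
&+\frac{|q|}m\,4\sqrt{\tfrac23}\sqrt{SS_-}\;.\label{fine}
\end{align}
Since $S_-\le\sqrt{SS_-/2}$, the terms linear in $q$ are at most
$6.43\,(|q|/m)\sqrt{SS_-}$. Together with $|\tilde\varphi|\le\Phi$ and
Eq.~(\ref{Phi}), this proves Eq.~(\ref{main3}).

For a self-dual field, Eq.~(\ref{fine}) reduces to
$P=\omega+\partial^2\varphi$. This reflects the known relation between
spinor and scalar propagators in such fields \cite{BCCL}. At large $m$
it reproduces the term $\partial^2\omega/12m^2$ of Ref.~\cite{FPG}. The
coefficient $\frac14$ in Eq.~(\ref{main3}) is thus within a factor of
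three of the best possible one.

\section{Neutralino scattering off nuclei}

For $m_b=4.18$ GeV and $q=100$ MeV, Eq.~(\ref{main3}) gives
\begin{equation}\label{num}
\frac{|\tilde P-\tilde\omega|}{S}\le
\begin{cases}
1.5\times10^{-4}&\text{(anti-)self-dual fields},\\
0.12&\text{all fields}.
\end{cases}
\end{equation}
Neither number depends on the size, shape or strength of the
configuration.

\subsection{Instanton-induced effects}

In the single-instanton approximation, on which the proposal of
Refs.~\cite{PS,SKP} rests, the two form factors are
\begin{equation}
G_b=\int d\rho\;w\,\tilde P_\rho(q)\;,\qquad
G_{\rm an}=\int d\rho\;w\,\tilde\omega_\rho(q)\;.
\end{equation}
The weight $w(\rho,q)$ contains the size distribution, the quark
determinants, the light-quark zero modes and the nucleon wave
functions. It is hard to calculate, but it is the same in both
integrals. Whatever its form,
\begin{equation}
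|G_b-G_{\rm an}|\le\frac{q^2}{4m_b^2}\int d\rho\;|w|\;.
\end{equation}

In Refs.~\cite{PS,SKP} the weight has a fixed sign and is restricted to
$\rho\lesssim1/q$. For $\rho\le1/q$,
$\tilde\omega_\rho=\frac12(q\rho)^2K_2(q\rho)\ge0.81$, where $K_2$ is
the modified Bessel function. Therefore
\begin{equation}\label{final}
|G_b/G_{\rm an}-1|\le2\times10^{-4}\;,
\end{equation}
whereas Eq.~(\ref{need}) asks for a ratio of about 200.

Instantons may well dominate $G_b$. They then dominate $G_{\rm an}$ in
the same way, and their effect is already included in
Eq.~(\ref{have}). The coupling can indeed grow strongly away from the
mass shell: a branching fraction
${\cal B}[\eta_b\to p\bar p]\simeq10^{-6}$ \cite{PS} corresponds to
$g_{\eta_bNN}\simeq2\times10^{-4}$. But the growth ends at a value of
order one. At the reference point of Ref.~\cite{PS}, the cross section
from the $\eta_b$ component is then of order $10^{-5}$--$10^{-4}$ of
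that from $Z$ exchange.

\subsection{Other configurations}

One might replace instantons by some other semiclassical ensemble.
Equations (\ref{main2}) and (\ref{num}) apply to each of its members,
and for any weight $w$ they give
$|G_b-G_{\rm an}|\le0.12\sum|w|S$. No configuration couples to the
$b$-quark loop more strongly, per unit of action, than an instanton
couples to the anomaly. An enhancement of $G_b/G_{\rm an}$ would have
to come from a nearly complete cancellation in $G_{\rm an}$, relative
to $\sum|w|S$, that does not occur in $G_b$.

Let us stress what has and has not been proved. Equations
(\ref{main1})--(\ref{main3}) and (\ref{mono}) are exact statements
about the quark loop in a given field. Equation (\ref{final}) follows
from them within the instanton framework in which the enhancement was
proposed. We have not bounded the nucleon matrix element in the full
QCD path integral, whose ultraviolet fluctuations have infinite action
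and are treated by the usual perturbative matching.

\section{Summary}

We have shown that the pseudoscalar density of a quark of any mass, in
any smooth localized gluon field, has an integrated absolute value no
larger than the action. The bound is attained by all instantons, and it
follows from the monotonicity formula (\ref{mono}). We have also
bounded the deviation from the anomaly, uniformly in the field. These
inequalities hold where the heavy-quark expansion fails.

For the NMSSM they answer the question left open in Ref.~\cite{PS}. The
$A_1$-$\eta_b$ mixing angle cancels from the amplitude, and instantons
of any size reproduce the anomaly-induced coupling,
$g_{\eta_bNN}\simeq1.2$ for the proton. This falls short of the value
needed to compete with $Z$ exchange by more than two orders of
magnitude.

\end{document}
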